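\documentclass[11pt,leqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\bf Dynamics near symmetric homoclinic orbits in systems with a first integral: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a flow in $\R^4$ have a first integral $H$, a $\mathbb{Z}_2$-symmetry, and a transverse homoclinic loop or figure-eight to a saddle $O$, lying in the fixed plane of the symmetry. Bakrani proved that, in the level sets close to but different from that of $O$, an orbit can stay near the loops only by converging to one of at most two saddle periodic orbits in this plane. We give a short proof. The two coordinates normal to the plane satisfy a homogeneous linear equation, and transversality implies by compactness that this equation has no nonzero bounded solution near the loops. This one fact confines the invariant set to the plane and, with Liouville's formula, shows that the periodic orbits are saddles. The proof uses no normal form of the four-dimensional system and no cases according to the eigenvalues. For these level sets it also removes the genericity conditions on the global map other than transversality.
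\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the set of orbits that stay near a homoclinic loop in a four-dimensional system with a first integral $H$. A homoclinic loop is an orbit that tends to one equilibrium $O$ in both directions of time. It lies in the level set of $H$ through $O$, which we take to be $\{H=0\}$. Since orbits do not change level, the question can be asked separately for each small value $h$ of $H$.

For generic loops the answer depends on the leading eigenvalues at $O$. If they are complex, the dynamics is chaotic already in the zero level, as Devaney showed \cite{Dev}. If they are real and the loops are tangent to the leading directions, Turaev and Shilnikov \cite{TS,Tur} proved that the zero level contains no invariant set near the loops other than $O$ and the loops themselves, and they described the hyperbolic sets in the nearby levels.

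A symmetry can keep a loop in an invariant plane, and so force it to be tangent to the nonleading directions. For a $\mathbb{Z}_2$-symmetry, the zero level was analyzed by Bakrani, Lamb and Turaev \cite{BLT}, and the nonzero levels by Bakrani \cite{Bak}; see \cite{Bak26} for the zero level near a bouquet of four loops. The proof in \cite{Bak} uses three normal forms, estimates for Shilnikov's boundary value problem in four ranges of the eigenvalues, and invariant cones for the Poincar\'e map and its inverse.

Here we prove the two main theorems of \cite{Bak} without these steps. The idea can be seen in the equations for standing waves of the coupled nonlinear Schr\"odinger system, which is the motivating example in \cite{BLT,Bak}:
\[
\psi''=\bigl(1-2\alpha\psi^2-2\phi^2\bigr)\psi,\qquad
\phi''=\bigl(\omega^2-2\psi^2-2\beta\phi^2\bigr)\phi .
\]
The loops lie in the plane $\psi=\psi'=0$. Along any given orbit, the first equation is a homogeneous linear equation for $\psi$. If orbits off the plane could stay for all time arbitrarily close to the loops, then dividing $\psi$ by its supremum and passing to a limit would give a nonzero bounded solution of the linearized equation, either at $O$ or along a loop. Hyperbolicity excludes the first possibility and transversality the second. What remains is a planar problem.

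The ingredients are classical. Normalizing a solution and passing to a limit is a basic device in the work of Sacker and Sell \cite{SS}, Selgrade \cite{Sel} and Ma\~n\'e \cite{Man} on linear flows without bounded solutions. The relation between transversality and bounded solutions of the variational equation is familiar from Palmer's work \cite{Pal}. For families of periodic orbits that accumulate on a loop of a conservative system, see \cite{VF}. The contribution of this paper is to apply that device to the exact nonlinear equation for the normal coordinates in the present problem. We prove the forms of these facts that we need.

\subsection{Problem setting and results}

We work in the setting of \cite{Bak}. Let $\dot x=X(x)$ be a $\mathcal C^\infty$ system on $\R^4$, with flow $\varphi_t$, a $\mathcal C^\infty$ first integral $H$, and a hyperbolic equilibrium $O$ at the origin. In linear coordinates $x=(u_1,v_1,u_2,v_2)$ it has the form
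\begin{equation}\label{system}
\dot u_i=-\lambda_iu_i+o(|x|),\qquad \dot v_i=\lambda_iv_i+o(|x|)\qquad(i=1,2),
\end{equation}
with $0<\lambda_1\le\lambda_2$, and
\begin{equation}\label{integral}
H=\lambda_1\lambda_2^{-1}u_1v_1-u_2v_2+o(|x|^2).
\end{equation}

\begin{assumption}\label{sym}
The vector field $X$ is equivariant under $(u_1,v_1,u_2,v_2)\mapsto(-u_1,-v_1,u_2,v_2)$.
\end{assumption}

The plane $P=\{u_1=v_1=0\}$ is then invariant. A homoclinic orbit is \emph{transverse} if the surfaces $W^s(O)$ and $W^u(O)$ meet transversely along it inside $\{H=0\}$. Equivalently, at each of its points,
\begin{equation}\label{transverse}
T_xW^s(O)\cap T_xW^u(O)=\R X(x).
\end{equation}

\begin{assumption}\label{one}
The plane $P$ contains a transverse homoclinic orbit $\Gamma$. It leaves $O$ along the positive $v_2$-axis and returns along the positive $u_2$-axis.
\end{assumption}

The second sentence is a convention, which fixes the sign of $H$. For small $h<0$ there is a periodic orbit $L_h\subset P\cap\{H=h\}$ that follows $\Gamma$ once; see Lemma \ref{planar}.

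The theorems of \cite{Bak} include, as their middle items, a reference to the results of \cite{BLT} on the zero level. We recall those results as they are formulated in \cite{Bak}. Let $U_0$ be an open neighborhood, in $\{H=0\}$, of $O$ and the loops under consideration, and let $\mathcal A$ be a union of some of these loops. The set $W^s_\loc(\mathcal A)$ consists of $\mathcal A$ and of the points whose forward orbits stay in $U_0$ and have $\omega$-limit set $\mathcal A\cup\{O\}$. The set $W^s_{U_0}(O)$ consists of the points whose forward orbits stay in $U_0$ and tend to $O$. Reversing time defines $W^u_\loc(\mathcal A)$ and $W^u_{U_0}(O)$. In the normal form coordinates of \cite{BLT}, the pair $(u_1,v_1)$ parametrizes the sections $\{v_2=\delta\}$ and $\{u_2=\delta\}$ of the zero level, for small $\delta>0$. The flow along $\Gamma$ maps the first section to the second. We write $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for the derivative of this global map at $(0,0)$. Transversality means $d\ne0$.

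\begin{theorem}[\cite{BLT}]\label{zero1}
Let Assumptions \ref{sym} and \ref{one} hold, with $\lambda_2\ne2\lambda_1$ and $bcd\neq0$. There are arbitrarily small neighborhoods $U_0$ of $\Gamma\cup\{O\}$ in $\{H=0\}$ in which the points that never leave in forward time form the set $W^s_{U_0}(O)\cup W^s_\loc(\Gamma)$. If $\lambda_2>2\lambda_1$ and $cd<0$, then $W^s_\loc(\Gamma)$ is a two-dimensional invariant $\mathcal C^1$ manifold, tangent to $W^s(O)$ along $\Gamma$. In all other cases it equals $\Gamma$. The same holds in backward time, with $u$ in place of $s$ and $bd>0$ in place of $cd<0$.
\end{theorem}

For $U\subset\R^4$ put $U_h=U\cap\{H=h\}$. Our first result is the single-loop theorem of \cite{Bak}, without the hypothesis $abc\ne0$ in items (i) and (iii).

\begin{mainthm}\label{thmA}
Let Assumptions \ref{sym} and \ref{one} hold. There are an arbitrarily small open neighborhood $U$ of $\Gamma\cup\{O\}$ and a number $h_0>0$ with the following properties.
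\begin{enumerate}[(i)]
\item For $-h_0\le h<0$, the set $U_h$ contains $L_h$ and no other periodic orbit. The orbit $L_h$ is a saddle of the flow on $\{H=h\}$, with two-dimensional manifolds $W^s(L_h)$ and $W^u(L_h)$. Each point of $U_h\setminus W^s(L_h)$ leaves $U_h$ in forward time, and each point of $U_h\setminus W^u(L_h)$ leaves it in backward time.
\item If $\lambda_2\ne2\lambda_1$ and $bcd\ne0$, then $U_0$ has the properties listed in Theorem \ref{zero1}.
\item For $0<h\le h_0$, each point of $U_h$ leaves $U_h$ in both directions of time.
\end{enumerate}
\end{mainthm}

The second configuration is a homoclinic figure-eight.

\begin{assumption}\label{two}
The plane $P$ contains two transverse homoclinic orbits $\Gamma_+$ and $\Gamma_-$. For $\sigma=\pm$, the orbit $\Gamma_\sigma$ leaves $O$ along the half-axis $\sigma v_2>0$ and returns along the half-axis $\sigma u_2>0$.
\end{assumption}

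Now $P\cap\{H=h\}$ contains, for small $h<0$, periodic orbits $L_h^+$ and $L_h^-$ that follow $\Gamma_+$ and $\Gamma_-$ respectively. For small $h>0$ it contains a periodic orbit $L_h$ that follows the two loops in turn. Let $a_\sigma,b_\sigma,c_\sigma,d_\sigma$ be the coefficients of the global map along $\Gamma_\sigma$, from $\{v_2=\sigma\delta\}$ to $\{u_2=\sigma\delta\}$.

\begin{theorem}[\cite{BLT}]\label{zero2}
Let Assumptions \ref{sym} and \ref{two} hold, with $\lambda_2\ne2\lambda_1$ and $b_\sigma c_\sigma d_\sigma\ne0$ for $\sigma=\pm$. There are arbitrarily small neighborhoods $V_0$ of $\Gamma_+\cup\{O\}\cup\Gamma_-$ in $\{H=0\}$ in which the points that never leave in forward time form the set
\[
W^s_{V_0}(O)\cup W^s_\loc(\Gamma_+)\cup W^s_\loc(\Gamma_-)\cup W^s_\loc(\Gamma_+\cup\Gamma_-).
\]
The sets $W^s_\loc(\Gamma_\pm)$ are as in Theorem \ref{zero1}. If $\lambda_2>2\lambda_1$ and $c_\sigma d_\sigma>0$ for both $\sigma$, then $W^s_\loc(\Gamma_+\cup\Gamma_-)$ is a two-dimensional invariant $\mathcal C^1$ manifold, tangent to $W^s(O)$ along $\Gamma_+\cup\Gamma_-$. In all other cases it equals $\Gamma_+\cup\Gamma_-$. The same holds in backward time, with $u$ in place of $s$ and $b_\sigma d_\sigma<0$ in place of $c_\sigma d_\sigma>0$.
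\end{theorem}

\begin{mainthm}\label{thmB}
Let Assumptions \ref{sym} and \ref{two} hold. There are an arbitrarily small open neighborhood $V$ of $\Gamma_+\cup\{O\}\cup\Gamma_-$ and a number $h_0>0$ with the following properties.
\begin{enumerate}[(i)]
\item For $-h_0\le h<0$, the set $V_h$ contains $L_h^+$, $L_h^-$ and no other periodic orbit. Both are saddles of the flow on $\{H=h\}$, with two-dimensional stable and unstable manifolds. Each point of $V_h$ outside $W^s(L_h^+)\cup W^s(L_h^-)$ leaves $V_h$ in forward time, and each point outside $W^u(L_h^+)\cup W^u(L_h^-)$ leaves it in backward time.
\item If $\lambda_2\ne2\lambda_1$ and $b_\sigma c_\sigma d_\sigma\ne0$ for $\sigma=\pm$, then $V_0$ has the properties listed in Theorem \ref{zero2}.
\item For $0<h\le h_0$, the set $V_h$ contains $L_h$ and no other periodic orbit. It is a saddle of the flow on $\{H=h\}$, with two-dimensional stable and unstable manifolds. Each point of $V_h\setminus W^s(L_h)$ leaves $V_h$ in forward time, and each point of $V_h\setminus W^u(L_h)$ leaves it in backward time.
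\end{enumerate}
\end{mainthm}

Items (ii) are quotations from \cite{BLT}, here as in \cite{Bak}. We do not reprove Theorems \ref{zero1} and \ref{zero2}, apart from their first assertions (Remark \ref{zerolevel}), and we do not use them for $h\ne0$. Items (i) and (iii), which are what \cite{Bak} proves, are derived below from the Morse lemma, Liouville's formula and the stable manifold theorem for hyperbolic equilibria and periodic orbits (see e.g.\ \cite{SSTC}). Their proof does not use the inequality $\lambda_1\le\lambda_2$.

Section \ref{secnormal} contains the compactness argument. In Section \ref{sectraj} we use it to find the orbits that stay near the loops and to locate their multipliers. Theorem \ref{thmA} is proved in Section \ref{secA} and Theorem \ref{thmB} in Section \ref{secB}. The elementary description of the flow in $P$ is deferred to Section \ref{secplanar}.

\section{The normal equation}\label{secnormal}

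From now on $K$ denotes $\Gamma\cup\{O\}$ under Assumption \ref{one}, and $\Gamma_+\cup\{O\}\cup\Gamma_-$ under Assumption \ref{two}. It is a compact invariant subset of $P$. An \emph{entire} solution is one defined for all $t\in\R$.

Write $x=(w,y)$ and $X=(F,G)$, where $w=(u_1,v_1)$ and $y=(u_2,v_2)$. By Assumption \ref{sym}, $F$ is odd in $w$ and $G$ is even in $w$. In particular $F(0,y)=0$, so every solution satisfies exactly
\begin{equation}\label{normal}
\dot w=B(x)\,w,\qquad\text{where}\quad B(w,y)=\int_0^1\partial_wF(sw,y)\,ds .
\end{equation}
The same parities give
\begin{equation}\label{block}
DX(x)=\begin{pmatrix}B(x)&0\\0&\partial_yG(x)\end{pmatrix}\quad\text{for }x\in P,
\end{equation}
and \eqref{system} gives $B(O)=\diag(-\lambda_1,\lambda_1)$.

\begin{lemma}\label{onK}
If $x(t)$ is a solution in $K$, then $\dot\xi=B(x(t))\xi$ has no nonzero solution bounded on $\R$.
\end{lemma}

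\begin{proof}
This is clear for $x(t)\equiv O$. Let $x(t)$ be homoclinic and let $\xi$ be bounded. By \eqref{block}, $z=(\xi,0)$ is a bounded solution of the variational equation $\dot z=DX(x(t))z$.

Such a solution is tangent to $W^s(O)$. Indeed, near $O$ the stable manifold is a graph $v=g(u)$ with $Dg(0)=0$, where $u=(u_1,u_2)$ and $v=(v_1,v_2)$. Take $v-g(u)$ as a new coordinate. For large $t$, the corresponding component $\zeta$ of $z$ satisfies $\dot\zeta=(\diag(\lambda_1,\lambda_2)+o(1))\zeta$, so it is unbounded unless it vanishes. Reversing time shows that $z$ is also tangent to $W^u(O)$. By \eqref{transverse}, $z(0)$ is a multiple of $X(x(0))$, which lies in $P$. Hence $\xi(0)=0$.
\end{proof}

The next lemma is the main step. It says that this property survives when the orbit is moved off $K$ and the equation is slightly shifted.

\begin{lemma}\label{key}
There are a neighborhood $N_1$ of $K$ in $\R^4$ and $\varepsilon>0$ such that, for every entire solution $x(t)$ in $N_1$ and every $\alpha\in[-\varepsilon,\varepsilon]$, the equation
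\begin{equation}\label{shifted}
\dot\xi=B(x(t))\,\xi-\alpha\xi
\end{equation}
has no nonzero solution bounded on $\R$.
\end{lemma}

\begin{proof}
Otherwise there are entire solutions $x_n(t)$ that stay within distance $1/n$ of $K$, numbers $\alpha_n\to0$, and nonzero bounded solutions $\xi_n$ of the corresponding equations \eqref{shifted}. After multiplying $\xi_n$ by a constant and translating time in $x_n$ and $\xi_n$, we have
\[
\sup_{t\in\R}|\xi_n(t)|=1,\qquad |\xi_n(0)|\ge\tfrac12 .
\]
Along a subsequence, $x_n(0)\to x_*\in K$ and $\xi_n(0)\to\xi_*\ne0$. Let $(x(t),\xi(t))$ solve $\dot x=X(x)$, $\dot\xi=B(x)\xi$ with initial value $(x_*,\xi_*)$. By continuous dependence on initial values and parameters, $\xi_n(t)\to\xi(t)$ for each $t$. Thus $|\xi(t)|\le1$ for all $t$, contrary to Lemma \ref{onK}.
\end{proof}

\section{Trajectories near the homoclinic orbits}\label{sectraj}

We first record the phase portrait in $P$. The proof is in Section \ref{secplanar}.

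\begin{lemma}\label{planar}
For small $h\ne0$, the set $P\cap\{H=h\}$ contains the following periodic orbits, on which $d(H|_P)\neq0$:
\[
\begin{array}{l|cc}
 & h<0 & h>0\\ \hline
\text{single loop} & L_h & \text{none}\\
\text{figure-eight} & L_h^+,\ L_h^- & L_h
\end{array}
\]
Let $K_h$ be the union of the listed orbits, and let $K_0=K$. Then the following hold.
\begin{enumerate}[(a)]
\item There is a neighborhood $N_2$ of $K$ such that, for small $|h|$, every entire orbit in $N_2\cap P\cap\{H=h\}$ lies in $K_h$.
\item Each neighborhood of $K$ contains $K_h$ for all sufficiently small $|h|$.
\item As $h\to0$, the periods of the listed orbits tend to infinity, while the time per period spent outside any given neighborhood of $O$ remains bounded.
\end{enumerate}
\end{lemma}

Fix a compact neighborhood $N\subset N_1\cap N_2$ of $K$. We apply Lemma \ref{key} twice: first to the normal coordinate $w$ itself, then to Floquet solutions.

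\begin{proposition}\label{trapped}
For small $|h|$, every entire orbit in $N\cap\{H=h\}$ lies in $K_h$. If a forward (backward) orbit stays in $N\cap\{H=h\}$, its $\omega$-limit ($\alpha$-limit) set is a nonempty connected subset of $K_h$.
\end{proposition}

\begin{proof}
Let $x(t)=(w(t),y(t))$ be an entire solution in $N\cap\{H=h\}$. By \eqref{normal}, $w(t)$ is a bounded solution of \eqref{shifted} with $\alpha=0$, so $w\equiv0$ by Lemma \ref{key}. The orbit therefore lies in $P$, and Lemma \ref{planar}(a) applies. The limit set of a half-orbit in the compact set $N\cap\{H=h\}$ is nonempty and connected, and consists of entire orbits in that set.
\end{proof}

\begin{proposition}\label{saddle}
For small $h\ne0$, each periodic orbit $L\subset K_h$ is a saddle of the flow on $\{H=h\}$. That is, its two multipliers satisfy $|\mu_1|<1<|\mu_2|$.
\end{proposition}

\begin{proof}
Let $x(t)$ parametrize $L$, with period $T$. By Lemma \ref{planar}(b) we may assume $L\subset N$. Let $M$ be the monodromy matrix of $\dot\xi=B(x(t))\xi$, let $\mu_1,\mu_2$ be its eigenvalues, and put $\alpha_j=T^{-1}\log|\mu_j|$.

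These eigenvalues are the multipliers of $L$ in its level set. Indeed, the tangent space $E=\ker dH(x(0))$ of the level is three-dimensional, and $E\cap P=\R X(x(0))$ because $d(H|_P)\ne0$ on $L$. So the projection $(w,y)\mapsto w$ identifies $E/\R X(x(0))$ with $\R^2$. By \eqref{block}, it turns the map induced by $D\varphi_T(x(0))$ on this quotient into $M$.

For each $j$ there is a nonzero complex solution with $\xi(t+T)=\mu_j\xi(t)$. The function $e^{-\alpha_jt}\xi(t)$ has periodic norm and solves \eqref{shifted} with $\alpha=\alpha_j$. Its real or imaginary part is a nonzero bounded real solution, so Lemma \ref{key} gives
\[
|\alpha_1|>\varepsilon,\qquad|\alpha_2|>\varepsilon .
\]
On the other hand, Liouville's formula and Lemma \ref{planar}(c) give
\[
\alpha_1+\alpha_2=\frac1T\int_0^T\tr B(x(t))\,dt\ \longrightarrow\ \tr B(O)=0\qquad\text{as }h\to0 .
\]
Once $|\alpha_1+\alpha_2|<\varepsilon$, the two exponents have opposite signs.
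\end{proof}

By the stable manifold theorem, the points of $\{H=h\}$ whose forward orbits tend to such a saddle $L$ form a two-dimensional manifold $W^s(L)$. Those whose backward orbits tend to $L$ form a two-dimensional manifold $W^u(L)$.

\section{Proof of Theorem \ref{thmA}}\label{secA}

Let $U\subset N$ be any open neighborhood of $K$. Choose $h_0>0$ so that $K_h\subset U$ and Propositions \ref{trapped} and \ref{saddle} hold for $0<|h|\le h_0$.

For $h<0$ we have $K_h=L_h$, and this orbit is a saddle by Proposition \ref{saddle}. By Proposition \ref{trapped}, it is the only periodic orbit in $U_h$, and every forward (backward) orbit that stays in $U_h$ tends to it, hence lies in $W^s(L_h)$ (in $W^u(L_h)$). This proves (i).

For $h>0$ the set $K_h$ is empty. By Proposition \ref{trapped}, no forward or backward orbit stays in $U_h$. This proves (iii).

Under the hypotheses of (ii), take a neighborhood $U_0$ from Theorem \ref{zero1} inside the interior of $N$. It is the intersection of $\{H=0\}$ with an open set $U\subset N$, which can be taken arbitrarily small together with $U_0$. Since $U$ was arbitrary above, all three items hold for this choice. \qed

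\begin{remark}\label{local}
Only a bounded-time extension of the local stable manifold is needed in (i). Let $S$ be the compact set of points whose forward orbits stay in $N\cap\{H=h\}$. By Proposition \ref{trapped}, the compact sets $\varphi_t(S)$ decrease to $L_h$ as $t\to\infty$. For large $t$, the forward invariant set $\varphi_t(S)$ is therefore close to $L_h$, and so lies in $W^s_\loc(L_h)$. Hence $S$ lies on one embedded surface $\varphi_{-t}(W^s_\loc(L_h))$. The same applies in backward time, and to the orbits in Theorem \ref{thmB}.
\end{remark}

\begin{remark}\label{zerolevel}
For $h=0$, Proposition \ref{trapped} shows that a half-orbit staying in $N\cap\{H=0\}$ has as its limit set either $\{O\}$ or the union of $\{O\}$ with one or both loops. This is the first assertion of Theorems \ref{zero1} and \ref{zero2}. It thus holds also at the resonance $\lambda_2=2\lambda_1$.
\end{remark}

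\section{The planar flow and the proof of Lemma \ref{planar}}\label{secplanar}

In the case of a single loop write $\Gamma_+=\Gamma$. By \eqref{integral} and the Morse lemma, there are smooth coordinates $(p,q)$ on $P$ near $O$, equal to $(u_2,v_2)$ to first order, in which $H=-pq$. The identity $q\dot p+p\dot q=0$ forces $\dot p$ to vanish on $\{p=0\}$. Hence
\begin{equation}\label{pq}
\dot p=-\rho\,p,\qquad\dot q=\rho\,q
\end{equation}
for a smooth function $\rho$ with $\rho(0,0)=\lambda_2$. Fix a square $Q=\{|p|,|q|\le r\}$ on which $\rho>0$. The loop $\Gamma_\sigma$ begins with the half-axis $\sigma q>0$ and ends with the half-axis $\sigma p>0$. It has no other points in $Q$, because it lies in $\{H=0\}$.

For $|h|<r^2$, the level $\{H=h\}$ meets the side $q=\sigma r$ only at the point $E_\sigma(h)$, and the side $p=\sigma r$ only at the point $I_\sigma(h)$, where
\[
E_\sigma(h)=(-\sigma h/r,\ \sigma r),\qquad I_\sigma(h)=(\sigma r,\ -\sigma h/r).
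\]
The loop $\Gamma_\sigma$ goes from $E_\sigma(0)$ to $I_\sigma(0)$ in finite time and crosses the side $p=\sigma r$ transversely. For small $h$, the orbit of $E_\sigma(h)$ follows this arc and reaches the same side in bounded time. Since $H$ is conserved, it arrives at $I_\sigma(h)$. For $h\ne0$ it then crosses $Q$ along the hyperbola $pq=-h$, keeping the sign of $q$. So for each loop $\Gamma_\sigma$ the itinerary is
\begin{equation}\label{itinerary}
E_\sigma(h)\ \longrightarrow\ I_\sigma(h)\ \longrightarrow\
\begin{cases}E_\sigma(h)&\text{if }h<0,\\ E_{-\sigma}(h)&\text{if }h>0.\end{cases}
\end{equation}
This gives one periodic orbit along each loop for $h<0$. For the figure-eight and $h>0$, it gives one periodic orbit along both loops. The differential $d(H|_P)$ is nonzero at $E_\sigma(h)$, and hence along these orbits, because the flow preserves $H$.

(a) The points of $P$ whose forward orbits enter the interior of $Q$ form an open subset of $P$ containing $K$. Choose $N_2$ so that $N_2\cap P$ lies in this subset. For a single loop, require also that $N_2$ miss the sides $p=-r$ and $q=-r$, which are disjoint from $K$. An entire orbit in $N_2\cap P\cap\{H=h\}$ then meets $Q$.

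If $h\ne0$, the orbit leaves $Q$ through $E_+(h)$ or $E_-(h)$. For the figure-eight, both points belong to $K_h$. For a single loop, $E_-(h)\notin N_2$, so the orbit passes through $E_+(h)$ and avoids $E_-(h)$. By \eqref{itinerary}, $h<0$ and the orbit is $L_h$. If $h=0$, the orbit is $O$ or contains a half-axis of $Q$, and every half-axis that lies in $N_2$ belongs to $K$.

(b) As $h\to0$, the arcs from $E_\sigma(h)$ to $I_\sigma(h)$ converge to arcs of the loops. The hyperbolic arcs in \eqref{itinerary} converge to unions of $O$ and half-axes contained in $K$.

(c) Each period consists of one or two crossings of $Q$ and as many arcs of bounded duration. By \eqref{pq}, a crossing lasts at least $\log(r^2/|h|)/\max_Q\rho$. For $0<r'<r$, it spends time at most $2\log(r/r')/\min_Q\rho$ outside the square $\{|p|,|q|\le r'\}$. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

Let $V\subset N$ be any open neighborhood of $K$, and choose $h_0$ as in Section \ref{secA}. Now $K_h=L_h^+\cup L_h^-$ for $h<0$, and $K_h=L_h$ for $h>0$. These orbits are saddles by Proposition \ref{saddle}, and they are the only periodic orbits in $V_h$ by Proposition \ref{trapped}. If a forward (backward) orbit stays in $V_h$, its limit set is a connected subset of $K_h$, so it lies in just one of these periodic orbits. The orbit therefore belongs to the stable (unstable) manifold of that periodic orbit. This proves (i) and (iii). For (ii), choose $V$ so that $V_0$ is a neighborhood from Theorem \ref{zero2}, as in Section \ref{secA}. \qed

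\begin{thebibliography}{SSTC98}

\bibitem[Bak24]{Bak} S. Bakrani. Dynamics near homoclinic orbits to a saddle in four-dimensional systems with a first integral and a discrete symmetry. arXiv:2411.02641, 2024.

\bibitem[Bak26]{Bak26} S. Bakrani. Spatial switching near a four-loop homoclinic bouquet: a mechanism for multi-bump bound states in coupled nonlinear Schr\"odinger systems. arXiv:2611.31846, 2026.

\bibitem[BLT22]{BLT} S. Bakrani, J. S. W. Lamb and D. Turaev. Invariant manifolds of homoclinic orbits and the dynamical consequences of a super-homoclinic: a case study in $\R^4$ with $\mathbb{Z}_2$-symmetry and integral of motion. \emph{J. Differential Equations} 327:1--63, 2022. arXiv:2008.01911.

\bibitem[Dev76]{Dev} R. L. Devaney. Homoclinic orbits in Hamiltonian systems. \emph{J. Differential Equations} 21:431--438, 1976.

\bibitem[Ma\~n77]{Man} R. Ma\~n\'e. Quasi-Anosov diffeomorphisms and hyperbolic manifolds. \emph{Trans. Amer. Math. Soc.} 229:351--370, 1977.

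\bibitem[Pal84]{Pal} K. J. Palmer. Exponential dichotomies and transversal homoclinic points. \emph{J. Differential Equations} 55:225--256, 1984.

\bibitem[Sel75]{Sel} J. F. Selgrade. Isolated invariant sets for flows on vector bundles. \emph{Trans. Amer. Math. Soc.} 203:359--390, 1975.

\bibitem[SS74]{SS} R. J. Sacker and G. R. Sell. Existence of dichotomies and invariant splittings for linear differential systems I. \emph{J. Differential Equations} 15:429--458, 1974.

\bibitem[SSTC98]{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua. \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}. World Scientific, 1998.

\bibitem[TS89]{TS} D. V. Turaev and L. P. Shilnikov. On Hamiltonian systems with homoclinic saddle curves. \emph{Soviet Math. Dokl.} 39:165--168, 1989.

\bibitem[Tur14]{Tur} D. Turaev. Hyperbolic sets near homoclinic loops to a saddle for systems with a first integral. \emph{Regul. Chaotic Dyn.} 19:681--693, 2014.

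\bibitem[VF92]{VF} A. Vanderbauwhede and B. Fiedler. Homoclinic period blow-up in reversible and conservative systems. \emph{Z. Angew. Math. Phys.} 43:292--318, 1992.

\end{thebibliography}
\end{document}
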